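\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the fluctuation bounds for degenerate convex $\nabla\phi$-interface models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $\nabla\phi$-interface model on the $d$-dimensional torus, with a convex potential whose second derivative has power-law growth at infinity and is allowed to vanish on an interval. Dario proved that the height has variance $O(\ln L)$ when $d=2$ and $O(1)$ when $d\geq3$. We give a short proof of this theorem, and bound the variance of every linear functional by a constant times its variance under the Gaussian free field.

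The argument uses no dynamics and no heat kernel estimate. Its ingredients are Bochner's identity, Pr\'ekopa's theorem and a translation of a single height.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the size of the fluctuations of a random surface whose interaction is convex but not strictly convex. Let $d\geq2$, let $L\geq 1$ and let $\T:=(\Z/(2L+1)\Z)^d$. The edges are oriented in the coordinate directions, so that the edge set is $E(\T):=\{(x,x+e_i): x\in\T,\ 1\leq i\leq d\}$. For $e=(x,y)$ we write $\nabla\phi(e):=\phi(y)-\phi(x)$. Let $\Omega$ be the space of functions $\phi:\T\to\R$ with zero sum, with the scalar product $\langle f,\phi\rangle:=\sum_x f(x)\phi(x)$. A potential $V:\R\to\R$ defines the translation-invariant probability measure
\begin{equation}\label{eq:mu}
\mu(d\phi):=\frac1Z e^{-H(\phi)}\,d\phi\quad\text{on }\Omega,\qquad H(\phi):=\sum_{e\in E(\T)}V(\nabla\phi(e)).
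\end{equation}
The choice $V(t)=t^2/2$ gives the Gaussian free field, for which $\var[\phi(0)]$ is of order $\ln L$ if $d=2$ and of order $1$ if $d\geq3$. Brascamp, Lieb and Lebowitz~\cite{BLL} predicted the same dichotomy for very general potentials. Upper bounds of the Gaussian order are known, with various boundary conditions, in the following cases among others:
\begin{itemize}
\item potentials with $\inf V''>0$, and certain convex potentials of quadratic growth~\cite{BLL};
\item even convex potentials with $V''>0$ almost everywhere, by Magazinov and Peled~\cite{MP};
\item even potentials with $V'(t)\geq\min(\varepsilon t,(1+\varepsilon)/t)$ for $t>0$, by Sellke~\cite{Sellke}, in the sense of tightness; see also Buchholz, Cotar and Schweiger~\cite{BCS} for the case $V'(t)\geq \varepsilon t$.
\end{itemize}
These results leave out a potential such as $V(t)=(|t|-1)_+^4$. It belongs to the following class, treated by Dario~\cite{Dario}, in which $V$ need not be even.

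\begin{assumption}\label{ass}
The potential $V$ is convex and of class $C^2$, and for some $r>2$,
\[
0<\liminf_{|t|\to\infty}\frac{V''(t)}{|t|^{r-2}}\leq\limsup_{|t|\to\infty}\frac{V''(t)}{|t|^{r-2}}<\infty .
\]
\end{assumption}

Our purpose is to give a short proof of the main result of~\cite{Dario}.

\begin{theorem}[Dario]\label{thm:main}
Let $V$ satisfy Assumption~\ref{ass}. There is $C=C(d,V)<\infty$ such that, for all $L\geq2$,
\[
\var_\mu[\phi(0)]\leq\begin{cases}C\ln L&\text{if } d=2,\\ C&\text{if } d\geq3.\end{cases}
\]
\end{theorem}

We obtain it from a bound on all linear functionals. For $f\in\Omega$, set
\begin{equation}\label{eq:norm}
\|f\|_{-1}^2:=\sup_{w\in\Omega\setminus\{0\}}\frac{\langle f,w\rangle^2}{\sum_{e}(\nabla w(e))^2},
\end{equation}
which is the variance of $\langle f,\phi\rangle$ under the Gaussian free field.

\begin{theorem}[Comparison with the Gaussian free field]\label{thm:comp}
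Let $V$ satisfy Assumption~\ref{ass}. There is $C=C(d,V)<\infty$ such that, for all $L\geq1$ and $f\in\Omega$,
\[
\var_\mu[\langle f,\phi\rangle]\leq C\|f\|_{-1}^2 .
\]
\end{theorem}

\subsection{Outline of the proof}

Let $\cL$ be the diffusion operator associated with $\mu$. For a test function $u:\Omega\to\R$ and an edge $e=(x,y)$, put $g_e:=\partial_yu-\partial_xu$, where $\partial_x$ is the derivative in the height at $x$. By duality, Theorem~\ref{thm:comp} follows if $\sum_e(\E[g_e])^2\leq C\,\E[(\cL u)^2]$. Bochner's identity says that
\[
\E[(\cL u)^2]=\sum_e\E\big[V''(\nabla\phi(e))\,g_e^2\big]+\sum_{x,y}\E\big[(\partial_x\partial_yu)^2\big].
\]
When $\inf V''>0$, the first sum is enough. In our case it only controls $g_e$ on configurations where $|\nabla\phi(e)|$ is large. However, any other configuration becomes one of these when the height at $y$ is raised by a fixed amount, and the second sum controls how much $g_e$ changes along the way. This gives
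\[
(\E[g_e])^2\leq C\,\E\big[V''(\nabla\phi(e))\,g_e^2+(\partial_yg_e)^2\big],
\]
and it remains to sum over $e$. Raising a height has a bounded cost because $V'(\nabla\phi(e))$ has bounded exponential moments, which we read off from the one-dimensional law of $\nabla\phi(e)$.

\subsection{Discussion and background}

\subsubsection*{Random surfaces}
The proof in~\cite{Dario} expresses the variance through a heat kernel in the dynamic environment $V''(\nabla\phi)$. It shows that the Langevin dynamic does not stay long in the region where $V''$ is small, and then adapts the anchored Nash inequality and the heat kernel bounds of Mourrat and Otto~\cite{MO} to unbounded environments on the torus. We use none of these results, but two ideas come from~\cite{Dario}. The first is to push a gradient out of the degenerate region by acting on one endpoint of the edge, which is done there by varying a Brownian increment. The second is to begin with a tail bound on one gradient, based on log-concavity. That bound is proved in~\cite{Dario} by coupling two dynamics and applying Efron's theorem, in an argument credited in part to Lammers.

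The principle that local averaging improves convexity goes back to the decimation argument of~\cite{BLL}. It was used by Cotar and Deuschel~\cite{CD} for non-convex potentials and, recently, in~\cite{OAI} for Lipschitz surfaces on the triangular lattice.

\subsubsection*{The $L^2$ method and log-concave measures}
The duality argument is the standard $L^2$ proof of the Brascamp--Lieb inequality, and is the static form of the Helffer--Sj\"ostrand representation~\cite{HS}; see for instance~\cite{CFM}. The idea of retaining the second derivatives of $u$ in Bochner's identity is also known. Helffer~\cite{Helffer}, Ledoux~\cite{Ledoux} and Menz~\cite{Menz} combine them with single-site Poincar\'e inequalities to study weakly coupled spin systems. Here this input is replaced by the one-edge inequality of Proposition~\ref{prop:edge}. That inequality bounds only the mean of a function, so it requires no estimate that is uniform in the neighboring heights. The comparison of densities in Proposition~\ref{prop:moment} is the cut criterion of Karlin and Novikoff~\cite{KN}; see also~\cite{Whitt,MM}.

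\subsection{Further comments}

As in~\cite{Dario}, the translation invariance of $\mu$ is needed; we use it only to see that $\nabla\phi(e)$ has mean zero. Our argument does not recover the dynamical estimates of~\cite{Dario}, which are of independent interest. We refer to~\cite{DarioHydro} for the hydrodynamic limit of the model.

\subsection{Organization of the paper and conventions}

Section~\ref{sec:prelim} contains the notation and standard facts. Section~\ref{sec:edge} proves the two estimates on a single edge, and Section~\ref{sec:proof} deduces the theorems. Assumption~\ref{ass} is in force throughout. The letter $C$ stands for a finite constant that depends only on $d$ and $V$ and can change between occurrences.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}

We write $\E$ for the expectation under $\mu$ and $\|\cdot\|_2$ for the norm of $L^2(\mu)$. By Assumption~\ref{ass} and integration, we can fix $R,A\geq1$, depending only on $V$, such that
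\begin{equation}\label{eq:V}
V''(t)\geq1\ \text{ if }|t|\geq R,\qquad |V'(t)|\leq A(1+|t|^{r-1}),\qquad V(t)\geq A^{-1}|t|^r-A .
\end{equation}
The last bound shows that $\mu$ is well defined and has moments of all orders.

For $x\in\T$, let $v_x:=\delta_x-|\T|^{-1}$ be the orthogonal projection of $\delta_x$ on $\Omega$, and note that $\nabla v_x=\nabla\delta_x$. For a function $u$ on $\Omega$, let $\partial_xu$ be its derivative in the direction $v_x$. Then $Du:=(\partial_xu)_{x\in\T}\in\Omega$ is the gradient of $u$, and $\Delta u:=\sum_x\partial_x^2u$ is its Laplacian, in the Euclidean space $\Omega$. The symbol $\nabla$ is reserved for differences along edges.

\subsection{Pr\'ekopa's theorem}

\begin{theorem}[Pr\'ekopa~\cite{Prekopa}]\label{thm:prekopa}
Let $F:\R\times\R^m\to(0,\infty)$ be log-concave, and suppose that $\rho(t):=\int F(t,z)\,dz$ is finite for every $t$. Then $\rho$ is log-concave.
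\end{theorem}

\subsection{Bochner's identity}

For $u\in C_c^\infty(\Omega)$, define $\cL u:=\Delta u-\langle DH,Du\rangle$, a compactly supported $C^1$ function. Integration by parts gives
\begin{equation}\label{eq:ibp}
\E[F\,\cL u]=-\E[\langle DF,Du\rangle]\qquad\text{for all }F\in C^1(\Omega).
\end{equation}
The next two lemmas are classical (see~\cite{CFM}). We include their proofs.

\begin{lemma}[Bochner's identity]\label{lem:bochner}
Let $u\in C_c^\infty(\Omega)$, and set $g_e:=\partial_yu-\partial_xu$ for each edge $e=(x,y)$. Then
\[
\E[(\cL u)^2]=\sum_{x,y\in\T}\E\big[(\partial_x\partial_yu)^2\big]+\sum_{e\in E(\T)}\E\big[V''(\nabla\phi(e))\,g_e^2\big].
\]
\end{lemma}

\begin{proof}
We have $\partial_y\cL u=\cL\partial_yu-\sum_x(\partial_x\partial_yH)\,\partial_xu$. Using~\eqref{eq:ibp} twice,
\[
\E[(\cL u)^2]=-\sum_y\E[\partial_yu\;\partial_y\cL u]=\sum_{x,y}\E\big[(\partial_x\partial_yu)^2+(\partial_x\partial_yH)\,\partial_xu\,\partial_yu\big].
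\]
Now substitute $\partial_x\partial_yH=\sum_eV''(\nabla\phi(e))\nabla\delta_x(e)\nabla\delta_y(e)$.
\end{proof}

\begin{lemma}\label{lem:dense}
Every $F\in L^2(\mu)$ with $\E[F]=0$ is a limit in $L^2(\mu)$ of functions $\cL u$ with $u\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
It suffices to show that any $\xi\in L^2(\mu)$ orthogonal to all the $\cL u$ is constant. The function $m:=\xi e^{-H}\in L^2_{\rm loc}$ solves $\Delta m=-\dv(m\,DH)$ in the sense of distributions, with $m\,DH\in L^2_{\rm loc}$. By interior regularity for the Laplacian, $m$ belongs to $W^{1,2}_{\rm loc}$, and hence so does $\xi$. Thus $\E[\langle D\xi,Du\rangle]=0$ for all $u\in C_c^\infty$, and by approximation for $u=\chi^2\xi$ with $\chi\in C_c^\infty$. The Cauchy--Schwarz inequality then gives $\E[\chi^2|D\xi|^2]\leq4\,\E[\xi^2|D\chi|^2]$. Take $\chi=1$ on the ball of radius $n$, with $|D\chi|\leq1/n$, and let $n\to\infty$ to get $D\xi=0$.
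\end{proof}

\section{Estimates on a single edge}\label{sec:edge}

\subsection{Exponential moments of the gradient}

\begin{proposition}\label{prop:moment}
For each $\lambda>0$ there is $M=M(V,\lambda)<\infty$ such that, for all $L\geq 1$ and $e\in E(\T)$,
\[
\E\big[\exp\big(\lambda|V'(\nabla\phi(e))|\big)\big]\leq M .
\]
\end{proposition}

\begin{proof}
Let $p$ be the density of $\nabla\phi(e)$. It has mean zero, since $\E[\phi(x)]$ does not depend on $x$. Moreover $p=e^{-V}\rho$, where $\rho(t)$ is proportional to the integral of $\exp(-\sum_{e'\neq e}V(\nabla\phi(e')))$ over the hyperplane $\{\nabla\phi(e)=t\}$. This integral is finite by~\eqref{eq:V}, so $\rho$ is log-concave by Theorem~\ref{thm:prekopa}.

We compare $p$ with a density that depends only on $V$. The smooth function $b\mapsto\int e^{-V(t)-bt}\,dt$ tends to infinity as $|b|\to\infty$. Let $b$ be a minimizer, and let $q$ be the probability density proportional to $e^{-V(t)-bt}$. Then $q$ has mean zero too, so
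\begin{equation}\label{eq:affine}
\int\ell\,(p-q)\,dt=0\qquad\text{for every affine function }\ell .
\end{equation}
We claim that
\begin{equation}\label{eq:convexorder}
\int\psi\,p\,dt\leq\int\psi\,q\,dt\qquad\text{for every convex }\psi:\R\to[0,\infty).
\end{equation}
We may assume that $p\neq q$. Since $p/q$ is log-concave, $I:=\{p>q\}$ is an open interval, which is neither empty nor $\R$. It is not a half-line with endpoint $a$, since $(t-a)(p-q)$ would then have a constant sign, contradicting~\eqref{eq:affine}. So $I$ is bounded. Let $\ell$ be the affine function that agrees with $\psi$ at the two endpoints of $I$. Then $\psi\leq\ell$ on $I$ and $\psi\geq\ell$ outside $I$. Hence $\psi\,(p-q)\leq\ell\,(p-q)$ everywhere, and~\eqref{eq:convexorder} follows from~\eqref{eq:affine}.

Finally, take $\psi(t)=\exp(\lambda A(1+|t|^{r-1}))$. By~\eqref{eq:V}, we have $e^{\lambda|V'|}\leq\psi$ and $M:=\int\psi\,q\,dt<\infty$.
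\end{proof}

\subsection{A one-edge inequality}

The next proposition plays the role of the missing lower bound on $V''$.

\begin{proposition}\label{prop:edge}
For all $L\geq1$, every edge $e=(x,y)$ and every $g\in C_c^1(\Omega)$,
\[
(\E[g])^2\leq C\,\E\big[V''(\nabla\phi(e))\,g^2+(\partial_yg)^2\big].
\]
\end{proposition}

\begin{proof}
We first bound the cost of raising the height at $y$. For $0\leq s\leq2R$, the convexity of $H$ gives
\[
H(\phi)-H(\phi-sv_y)\leq s\,\partial_yH(\phi)\leq2R\sum_{e'\ni y}|V'(\nabla\phi(e'))| .
\]
H\"older's inequality over the $2d$ edges containing $y$, and Proposition~\ref{prop:moment} with $\lambda=8dR$, show that $\|e^{H(\phi)-H(\phi-sv_y)}\|_2\leq C$. By a change of variables and the Cauchy--Schwarz inequality, every measurable $h\geq0$ therefore satisfies
\begin{equation}\label{eq:shift}
\E[h(\phi+sv_y)]=\E\big[h(\phi)\,e^{H(\phi)-H(\phi-sv_y)}\big]\leq C\|h\|_2\qquad\text{for }0\leq s\leq2R .
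\end{equation}

Now let $h(\phi):=V''(\nabla\phi(e))^{1/2}|g(\phi)|$. If $|\nabla\phi(e)|\geq R$, then $|g(\phi)|\leq h(\phi)$ by~\eqref{eq:V}. Otherwise, the gradient of $\phi+2Rv_y$ along $e$ is larger than $R$, and so $|g(\phi+2Rv_y)|\leq h(\phi+2Rv_y)$. In both cases,
\[
|g(\phi)|\leq h(\phi)+h(\phi+2Rv_y)+\int_0^{2R}|\partial_yg(\phi+sv_y)|\,ds .
\]
Taking expectations and applying~\eqref{eq:shift} to $h$ and to $|\partial_yg|$, we obtain $\E[|g|]\leq C(\|h\|_2+\|\partial_yg\|_2)$. Squaring gives the result.
\end{proof}

\section{Upper bounds on the variance}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:comp}}

Let $u\in C_c^\infty(\Omega)$, define $g_e$ as in Lemma~\ref{lem:bochner}, and set $w:=\E[Du]\in\Omega$, so that $\nabla w(e)=\E[g_e]$. Each vertex is the second endpoint of $d$ edges, hence
\[
\sum_{e=(x,y)}(\partial_yg_e)^2\leq2\sum_{e=(x,y)}\big((\partial_y^2u)^2+(\partial_x\partial_yu)^2\big)\leq2d\sum_{x,y\in\T}(\partial_x\partial_yu)^2 .
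\]
Summing Proposition~\ref{prop:edge} over the edges, with $g=g_e$, and using Lemma~\ref{lem:bochner}, we find
\begin{equation}\label{eq:key}
\sum_e(\nabla w(e))^2\leq C\,\E[(\cL u)^2].
\end{equation}
Let $f\in\Omega$ and $F:=\langle f,\phi\rangle-\E[\langle f,\phi\rangle]$, so that $DF=f$. By~\eqref{eq:ibp}, \eqref{eq:norm} and~\eqref{eq:key},
\[
(\E[F\,\cL u])^2=\langle f,w\rangle^2\leq C\|f\|_{-1}^2\,\E[(\cL u)^2].
\]
By Lemma~\ref{lem:dense}, we may let $\cL u$ tend to $F$ in $L^2(\mu)$. This yields $\E[F^2]\leq C\|f\|_{-1}^2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Theorem~\ref{thm:comp} with $f=v_0$, for which $\langle f,\phi\rangle=\phi(0)$. Let $N:=2L+1$. Diagonalize the discrete Laplacian in the Fourier basis, and use that $|\sin(\pi j/N)|\geq2|j|/N$ for $|j|\leq L$. This gives
\[
\|v_0\|_{-1}^2=\frac1{N^d}\sum_{k\in\{-L,\dots,L\}^d\setminus\{0\}}\frac1{4\sum_{i=1}^d\sin^2(\pi k_i/N)}
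\leq\frac{N^{2-d}}{16}\sum_{k\in\{-L,\dots,L\}^d\setminus\{0\}}\frac1{|k|^2}
\leq CN^{2-d}\sum_{j=1}^Lj^{d-3}.
\]
For $L\geq2$, the right-hand side is at most $C\ln L$ if $d=2$, and at most $C$ if $d\geq3$. \qed

\end{document}
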